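# NECESSARY AND SUFFICIENT CONDITIONS FOR THE BERNSTEIN–VON MISES THEOREM IN THE NONPARAMETRIC RIGHT-CENSORING MODEL

Claude

*Autonomous unpublished manuscript*

Kim and Lee (2004) proved a Bernstein–von Mises theorem for right-censored data under a Hölder condition on the Lévy density of a prior neutral to the right, and left open what is necessary. We give necessary and sufficient conditions. They apply to every continuous true distribution and to an arbitrary Lévy measure without fixed discontinuities. For homogeneous priors and regular censoring they reduce to one condition on a Laplace transform, which allows purely atomic Lévy measures and rapidly oscillating densities. We also construct a prior for which the theorem holds under one censoring distribution and fails under another.

**1. Introduction.** In an infinite dimensional model a posterior distribution may be inconsistent [Diaconis and Freedman (1986)], and a consistent one may give credible sets with the wrong coverage [Cox (1993), Freedman (1999)]. A Bernstein–von Mises theorem excludes both defects, so one would like to know exactly which priors admit one. For survival data the natural class in which to ask this consists of the processes neutral to the right [Doksum (1974), Hjort (1990)]. Their consistency was studied by Kim and Lee (2001).

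Kim and Lee (2004) considered Lévy densities of the form $x^{-1}g_t(x)\lambda(t)$. Their main assumption is that $g_t(x)=q(t)+O(x^\alpha)$ as $x\to0$, uniformly in $t$, with $\alpha>1/2$ and $q$ bounded away from zero and infinity. They showed that the posterior of the cumulative hazard function, centered at the Aalen–Nelson estimator, then has the same Gaussian limit as that estimator. They also gave a counterexample with $\alpha=1/2$, and their Remark 3 leaves the question of necessity open.

In this article we settle that question. With no smoothness assumption on the prior, we show that the Bernstein–von Mises theorem holds in probability if and only if two nonrandom conditions are met. Both are expressed through the moments $\int(1-x)^y g_t(x)\,dx$, or their analogues when there is no density. The first condition alone is equivalent to validity of the theorem after a nonrandom bias correction.

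When $g_t=g$ does not depend on $t$, convergence in probability and almost sure convergence turn out to be equivalent. Under regular censoring both hold if and only if
$$y\int_0^1(1-x)^{y-1}g(x)\,dx=c+o(y^{-1/2})\qquad\text{for some }c>0 .$$
For monotone $g$ this means $g(x)=c+o(\sqrt x)$, but in general $g$ need not have a limit at zero. Regularity of the censoring cannot be dropped, although the censoring distribution does not enter the posterior.

Earlier work on this model includes Lo (1993). Extensions to regression models are due to Kim (2006) and De Blasi and Hjort (2009), and Chapter 13 of Ghosal and van der Vaart (2017) gives an account of the theory. The closest recent result is that of Bladt and González Cázares (2025), who allow the prior to be random and to vary with the sample size. These results give sufficient conditions and rely on convergence of $g_t(x)$ as $x\to0$. Castillo and van der Pas (2021) treat priors on the hazard rate, which form a different class. Bias corrections for normalized random measures appear in Zhang and Hu (2022). From Kim and Lee (2004) we take the plan of separating the posterior into a stochastically continuous part and a sum of independent jumps, and of applying a functional central limit theorem to the latter.

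Section 2 describes the model and the posterior. Section 3 states the characterization and gives examples. Section 4 treats homogeneous priors and the role of censoring. The general theorems are proved in Section 5.

**2. Censored data and priors neutral to the right.** Let the survival times $X_i$ be i.i.d. with distribution function $F_0$, and let the censoring times $C_i$ be i.i.d. with distribution function $G$, independent of the $X_i$. The data $D_n$ consist of $T_i=\min(X_i,C_i)$ and $\delta_i=I(X_i\le C_i)$, $i\le n$. Put
$$N_n(t)=\sum_{i\le n}\delta_iI(T_i\le t),\qquad Y_n(t)=\sum_{i\le n}I(T_i\ge t),\qquad Q(t)=\Pr(T_1\ge t).$$
Let $A_0$ be the cumulative hazard function of $F_0$, and let $\hat A_n(t)=\int_0^t dN_n/Y_n$ be the Aalen–Nelson estimator. We work on a fixed interval $[0,\tau]$ under the same assumptions as Kim and Lee (2004).

CONDITION C1. $\kappa:=Q(\tau)>0$.

CONDITION C2. $A_0$ is continuous on $[0,\tau]$, with $A_0(0)=0$.

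We write $\|\cdot\|$ for the supremum norm on $[0,\tau]$. Integrals in time without limits are over $[0,\tau]$. The process $\sqrt n(\hat A_n-A_0)$ converges weakly to $W(U_0)$, where $W$ is Brownian motion and $U_0(t)=\int_0^t dA_0/Q$.

A priori, the cumulative hazard function $A$ is a pure jump process with independent increments, with jumps in $(0,1)$ and with a finite continuous mean $\Lambda(t)=\mathrm EA(t)$. By disintegration, the Lévy measure of any such process has the form
$$\nu(ds,dx)=x^{-1}\gamma_s(dx)\,d\Lambda(s),\tag{1}$$
where $\gamma_s$ is a probability kernel on $(0,1)$. Nothing more is assumed. The priors of Kim and Lee (2004) have $\gamma_s(dx)=g_s(x)\,dx$ and $d\Lambda=\lambda\,ds$.

For real $y\ge1$, define the probability measure
$$P_{s,y}(dx)\propto(1-x)^{y-1}\gamma_s(dx).\tag{2}$$
The uncensored observations $t_i\le\tau$ are almost surely distinct. A posteriori,
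$$A(t)=A_c(t)+\sum_{t_i\le t}J_i,$$
where $A_c$ has Lévy measure $(1-x)^{Y_n(s)}\nu(ds,dx)$, the jump $J_i$ has law $P_{t_i,Y_n(t_i)}$, and all the terms are independent. See Hjort (1990) and Kim (1999). The derivation through the Palm formula for Poisson processes [James (2006)] needs no regularity of the kernel. We always use this version of the posterior. If $A_0\ll\Lambda$, the choice of $\gamma_s$ on $\Lambda$-null sets is immaterial.

Our conditions involve the functions
$$\phi_s(y)=\int(1-x)^y\gamma_s(dx),\qquad m_s(y)=\int x\,dP_{s,y}=1-\frac{\phi_s(y)}{\phi_s(y-1)},\qquad r_s(y)=ym_s(y)-1 .$$
Thus $r_s(y)\ge-1$ is the relative difference between the mean posterior jump and the Aalen–Nelson jump when $y$ subjects are at risk. We have
$$\mathrm E(A(t)\mid D_n)-\hat A_n(t)=\int_0^t r_s(Y_n(s))\,d\hat A_n(s)+\int_0^t\phi_s(Y_n(s))\,d\Lambda(s).\tag{3}$$

**3. Characterization of the Bernstein–von Mises property.** We say that the *Bernstein–von Mises property* holds if
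$$\mathcal L\big(\sqrt n(A-\hat A_n)\mid D_n\big)\xrightarrow{d}W(U_0)\quad\text{on }D[0,\tau].\tag{4}$$
We use the Skorokhod topology. Since the limit is continuous, the uniform topology with the ball $\sigma$-field gives the same notion. Such a statement holds *in probability* if the bounded Lipschitz distance between the two laws tends to zero in probability. Equivalently, every subsequence has a further subsequence along which it holds with probability 1.

For $n\ge1/\kappa$, define the nonrandom function
$$b_n(t)=\sqrt n\left[\int_0^t\min\{r_s(nQ(s)),\sqrt n\}\,dA_0(s)+\int_0^t\phi_s(nQ(s))\,d\Lambda(s)\right].$$

CONDITION B1. $\int\min\{r_s(n)^2,n\}\,dA_0(s)\to0$.

CONDITION B2. $\|b_n\|\to0$.

Condition B1 asks that the mean posterior jumps be asymptotically correct in mean square. Condition B2 asks that their accumulated error, together with the mean of $A_c$, be $o(n^{-1/2})$. The truncations affect only times at which the mean jump is of order at least $n^{-1/2}$. Under Condition B1 such times are too rare to be observed.

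The first theorem identifies the exact role of Condition B1.

THEOREM 1. *There exist nonrandom $a_n\in D[0,\tau]$ such that*
$$\mathcal L\big(\sqrt n(A-\hat A_n)-a_n\mid D_n\big)\xrightarrow{d}W(U_0)\quad\text{in probability}\tag{5}$$
*if and only if Condition* B1 *holds. In that case a given sequence $a_n$ satisfies* (5) *if and only if $\|a_n-b_n\|\to0$.*

The proof is in Section 5, and it runs as follows. A continuous limit forces all posterior jumps to be $o(n^{-1/2})$, so the posterior is governed by its first two moments. Because $\phi_s$ is a Laplace transform, the second moments can be recovered from the first. This gives sufficiency. For necessity, we regard the posterior mean as a process driven by the data. Its martingale part has quadratic variation comparable to the integral in Condition B1. Comparing two independent samples shows that the other parts cannot cancel it.

THEOREM 2 (Bernstein–von Mises theorem). *For any prior* (1), *property* (4) *holds in probability if and only if Conditions* B1 *and* B2 *hold.*

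PROOF. Take $a_n=0$ in Theorem 1. □

COROLLARY 1. *Let $S$, $\hat S_n$ and $S_0$ be the survival functions of $A$, $\hat A_n$ and $A_0$. Then* (4) *is equivalent to $\mathcal L(\sqrt n(S-\hat S_n)\mid D_n)\xrightarrow{d}-S_0W(U_0)$, in either mode of convergence.*

PROOF. Either statement implies that, under the posterior, $A(\tau)$ is bounded in probability and the largest jump $J^*$ of $A$ is $o_P(n^{-1/2})$. If $J^*\le1/2$, then $0\le-\log S-A\le J^*A(\tau)$. The same bound applies to $\hat A_n$. Hence $\sqrt n(\log S-\log\hat S_n)=-\sqrt n(A-\hat A_n)+o_P(1)$ uniformly. Finally, $\|\hat S_n-S_0\|\to0$ almost surely and $S_0(\tau)>0$. □

REMARK 1. Suppose Condition B1 holds and $U_0(t)>0$. By Theorem 1, the equal-tailed credible interval for $A(t)$ with nominal level $2\Phi(z)-1$ has coverage $\Phi(z+\zeta_n)-\Phi(-z+\zeta_n)+o(1)$, where $\zeta_n=b_n(t)/\sqrt{U_0(t)}$.

Uniformity in $s$ gives almost sure convergence.

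THEOREM 3. (i) *If $\sup_{s\le\tau}|r_s(y)|\to0$ as $y\to\infty$, then $\sup_{s\le\tau}\phi_s(y)=O(y^{-3/4})$ and, with probability* 1,
$$\mathcal L\Big(\sqrt n\Big(A-\hat A_n-\int_0^\cdot r_s(Y_n(s))\,d\hat A_n(s)\Big)\Bigm| D_n\Big)\xrightarrow{d}W(U_0).$$

(ii) *If $\sup_{s\le\tau}|r_s(y)|=o(y^{-1/2})$, then* (4) *holds with probability* 1.

COROLLARY 2. *Suppose that, for some function $q$ with $\inf_{s\le\tau}q(s)>0$,*
$$\sup_{s\le\tau}\big|\gamma_s((0,x])-q(s)x\big|=o(x^{3/2})\qquad\text{as }x\to0.\tag{6}$$
*Then* (4) *holds with probability* 1.

PROOF. Since $\gamma_s$ has mass 1, $q$ is bounded. So the left side of (6) is at most $\epsilon(x)x^{3/2}$ on $(0,1]$, with $\epsilon$ bounded and $\epsilon(0+)=0$. For $k=0,1$, integration by parts gives
$$\int x^k(1-x)^{y-1}\gamma_s(dx)=q(s)B(k+1,y)+o(y^{-k-3/2})$$
uniformly in $s$, where $B$ is the beta function. Hence $m_s(y)=(1+o(y^{-1/2}))/(y+1)$ uniformly, and Theorem 3(ii) applies. □

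The Hölder condition with $\alpha>1/2$ implies (6). Corollary 2 therefore contains Theorem 2 of Kim and Lee (2004), without their Conditions A1 and A3.

EXAMPLE 1 (Beta processes). Let $\gamma_s(dx)=c(s)(1-x)^{c(s)-1}dx$ for any measurable $c>0$. Then $\phi_s(y)=-r_s(y)=c(s)/(c(s)+y)$, and Condition B1 holds by bounded convergence. So (4) holds in probability if and only if
$$\sqrt n\sup_{t\le\tau}\left|\int_0^t\frac{c}{c+nQ}\,d(\Lambda-A_0)\right|\to0 .$$
Let $\pi$ be the total variation measure of $\Lambda-A_0$ on $[0,\tau]$. We have $\int\min(c/n,1)\,d\pi=n^{-1}\int_0^n\pi\{c>y\}\,dy$. Hence $\pi\{c>y\}=o(y^{-1/2})$ is sufficient, and it is necessary when $\Lambda-A_0$ is monotone. For $c(s)=s^{-a}$, $A_0(t)=t$ and $\Lambda(t)=2t$, the property holds exactly when $a<2$.

EXAMPLE 2 (An atomic Lévy measure). Let $\gamma_s$ put mass proportional to $k^{-2}$ at $1/k$, for $k\ge2$. Then $\gamma_s((0,x])=cx+O(x^2)$. So (4) holds with probability 1, although every jump of $A$ is the reciprocal of an integer.

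EXAMPLE 3 (An oscillating density). Here and below, write $\xi=-\log(1-x)$. Let $g_s(x)=c\{1+\sin(\log^2\xi)\}$, where $c$ is the normalizing constant. Then
$$\phi_s(y-1)=\frac cy+c\,\mathrm{Im}\int_0^\infty e^{-y\xi}e^{i\log^2\xi}\,d\xi .$$
For complex $\xi$ we have $|e^{i\log^2\xi}|=|\xi|^{-2\arg\xi}$. Rotating the path to $\arg\xi=-\pi/3$ shows that the integral is $O(y^{-1-2\pi/3})=O(y^{-3})$. Hence $r_s(y)=O(1/y)$, and (4) holds with probability 1. In this example $\gamma_s((0,x])-cx$ oscillates with amplitude of order $x/\log(1/x)$. So no polynomial bound such as (6) is necessary.

**4. Homogeneous priors and the role of censoring.** In this section $\gamma_s=\gamma$ for all $s$, and we drop the subscript $s$. Put
$$\psi(y)=y\phi(y-1),\qquad H=-\log Q,\qquad f_n(u)=\sqrt n\,r(ne^{-u}).$$

CONDITION H. $\psi(y)=c+o(y^{-1/2})$ as $y\to\infty$, for some $0<c<\infty$.

CONDITION C3. $G$ has no atoms in $[0,\tau)$, and $p(s)=\Pr(\delta_1=1\mid T_1=s)$ has a version of bounded variation on $[0,\tau]$.

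Condition C3 holds, for instance, without censoring, or when the survival and censoring hazard rates are continuously differentiable with a positive sum.

THEOREM 4. *Let the prior be homogeneous.*

(i) *If $A_0(\tau)>0$ and* (4) *holds in probability, then Condition* H *holds and* (4) *holds with probability* 1.

(ii) *If $A_0(\tau)>0$ and Condition* C3 *holds, then* (4) *is equivalent to Condition* H.

(iii) *Property* (4) *holds for every $(F_0,G)$ satisfying Conditions* C1 *and* C2 *if and only if Condition* H *holds and $(f_n)$ is uniformly integrable on $[0,1]$.*

The proof uses the following lemma, which is established in Appendix A.

LEMMA 1. *Let $\rho(z)=r(e^z)$.*

(i) *If $r(y)\to0$, then $\rho'$ and $\rho''$ are bounded for large $z$, and*
$$r(y)=-y\psi'(y)/\psi(y)+O(1/y).\tag{7}$$

(ii) *Condition* H *holds if and only if $r(y)\to0$ and*
$$\sup_{0\le h\le1}\Big|\int_{z-h}^z\rho(u)\,du\Big|=o(e^{-z/2}).\tag{8}$$

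(iii) *Condition* H *implies $|\rho(z)|+|\rho'(z)|=O(e^{-z/6})$.*

PROOF OF THEOREM 4. Since $m$ is nonincreasing, Condition B1 is equivalent to $r(y)\to0$ when $A_0(\tau)>0$. If $r(y)\to0$, Theorem 3(i) gives $\|b_n-\beta_n\|\to0$, where
$$\beta_n(t)=\sqrt n\int_0^t r(nQ(s))\,dA_0(s).$$
So, for $A_0(\tau)>0$, property (4) holds in probability if and only if $r(y)\to0$ and $\|\beta_n\|\to0$. Put $\ell=-\log\kappa$, so that $0\le H\le\ell$.

(i) Because $\rho'$ is bounded, $\|\beta_n\|\to0$ remains true when $n$ runs through the reals. Because $H$ is monotone, $\{s:a\le H(s)\le a+h\}$ is an interval. Taking $n=e^{z+a}$, we get
$$\int I\{a\le H(s)\le a+h\}\,\rho(z+a-H(s))\,dA_0(s)=o(e^{-z/2})$$
uniformly in $a\in[-1,\ell]$ and $h\in[0,1]$. Integrate over $a$. By Fubini's theorem the left side becomes $A_0(\tau)\int_{z-h}^z\rho$. This proves (8), and hence Condition H.

With probability 1,
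$$\|Y_n/n-Q\|+\|\hat A_n-A_0\|=O(\sqrt{\log n/n}).$$
This follows from the Dvoretzky–Kiefer–Wolfowitz inequality for $Y_n/n$ and $N_n/n$, the Borel–Cantelli lemma and integration by parts. By Lemma 1(iii), $\|r(Y_n)-r(nQ)\|=O(n^{-2/3}\sqrt{\log n})$. Also, $s\mapsto r(nQ(s))$ has supremum and total variation $O(n^{-1/6})$. Integrating it by parts against $\hat A_n-A_0$ gives
$$\Big\|\sqrt n\int_0^\cdot r(Y_n)\,d\hat A_n-\beta_n\Big\|=O(n^{-1/6}\sqrt{\log n})$$
with probability 1. Now apply Theorem 3(i).

(ii) Assume Condition H. By (8),
$$\sup_{0\le z\le\ell}\Big|\int_0^zf_n(u)\,du\Big|\to0.\tag{9}$$
Under Condition C3, $H$ is continuous and $dA_0=p\,dH$. So $\beta_n(t)=\int_0^tp\,f_n(H)\,dH$, and integration by parts gives $\|\beta_n\|\to0$. The converse is part (i).

(iii) Suppose that (4) always holds. Then Condition H holds by (i). For a Borel set $E\subset[0,1]$, take the survival and censoring hazard rates on $[0,\tau]$ to be $\tau^{-1}I(t/\tau\in E)$ and $\tau^{-1}I(t/\tau\notin E)$. Then $\int_Ef_n=\beta_n(\tau)\to0$. The Vitali–Hahn–Saks theorem gives uniform integrability.

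Conversely, Condition H gives $r(y)\to0$ and (9). Uniform integrability extends to $[0,\ell]$, because for fixed $j$ and $n'=\lfloor ne^{-j}\rfloor$ we have $f_n(u+j)=(n/n')^{1/2}f_{n'}(u)+O(n^{-1/2})$. Since $H-A_0$ is nondecreasing, the image of $dA_0$ under $H$ has a density $w\le1$, and $\beta_n(t)=\int_0^{H(t)}f_nw\,du$. Approximate $w$ in measure by step functions with values in $[0,1]$. Then (9) and uniform integrability give $\|\beta_n\|\to0$. □

COROLLARY 3. *Let $A_0(\tau)>0$, and let $\gamma$ have a density $g$ that is monotone near zero. Then* (4) *holds if and only if $g(x)=c+o(\sqrt x)$ for some $0<c<\infty$.*

PROOF. Sufficiency follows from Corollary 2. Conversely, Condition H holds and $\psi(y)\to g(0+)$, so $g(0+)=c$. Near zero, $g-c$ has constant sign and nondecreasing modulus. In
$$\psi(y)-c=y\int(1-x)^{y-1}(g(x)-c)\,dx,$$
the range of $x$ away from zero contributes an exponentially small amount. The range $[1/y,2/y]$ contributes at least a constant times $|g(1/y)-c|$ in modulus. Hence $g(1/y)-c=o(y^{-1/2})$. □

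The next theorem shows that Condition C3 cannot be omitted from Theorem 4(ii).

THEOREM 5. *Let $F_0$ be standard exponential and let $\tau=1$. There is a homogeneous prior, with $g$ bounded between two positive constants, that has the following properties.*

(i) *Property* (4) *holds with probability* 1 *whenever Condition* C3 *holds, and in particular without censoring.*

(ii) *For some $G$ with a continuous hazard rate taking values in $[1/2,2]$, and some $t<1$, we have $\limsup_n|b_n(t)|=\infty$. Along a subsequence, the coverage of the equal-tailed credible interval for $A(t)$ tends to zero.*

PROOF. Let $\theta_k=2^k$, and write $\Gamma(2+i\theta_k)=z_k^{-1/2}e^{i\alpha_k}$ with $z_k>0$. Since $|\Gamma(2+i\theta)|^2=\pi\theta(1+\theta^2)/\sinh(\pi\theta)$, we have $\log z_k=\pi2^k+O(k)$. Put
$$\omega(\xi)=\sum_{k\ge1}k^{-2}e^{-z_k\xi}\,\mathrm{Re}\,(z_k\xi)^{1+i\theta_k},\qquad g(x)=c\{1+\omega(\xi)\}.$$
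Then $|\omega|\le\pi^2/(6e)<1$ and $\psi(y)=c\{1+y\hat\omega(y)\}$, where
$$\hat\omega(y)=\int_0^\infty e^{-y\xi}\omega(\xi)\,d\xi=\sum_kk^{-2}z_k^{-3/2}\,\mathrm{Re}\big\{e^{i\alpha_k}(1+y/z_k)^{-2-i\theta_k}\big\}.$$
By dominated convergence,
$$y^{3/2}|\hat\omega(y)|\le\sum_kk^{-2}(y/z_k)^{3/2}(1+y/z_k)^{-2}\to0 .$$
This is Condition H, and (i) follows.

By (7), $\sqrt y\,r(y)=-(1+o(1))y^{5/2}\hat\omega'(y)+o(1)$, and
$$-y^{5/2}\hat\omega'(y)=\sum_jj^{-2}(y/z_j)^{5/2}\,\mathrm{Re}\big\{e^{i\alpha_j}(2+i\theta_j)(1+y/z_j)^{-3-i\theta_j}\big\}.$$
Take $n=\lfloor z_k\rfloor$ and $y=ne^{-u}$ with $0\le u\le1$. The $j$th term is at most $2\theta_j\min\{(y/z_j)^{5/2},(z_j/y)^{1/2}\}$ in modulus. So the terms with $j\ne k$ sum to $o(1)$ as $k\to\infty$. The $k$th term is a cosine with amplitude of order $\theta_k/k^2$, and its phase has derivative in $u$ between $\theta_k/4$ and $\theta_k/2$. Therefore $\int_0^1|f_n|\to\infty$ along these $n$.

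By the Banach–Steinhaus theorem, $\int_0^1f_nw$ is unbounded for some continuous $w$. Since $\int_0^1f_n\to0$, we may replace $w$ by $1/2+\epsilon w$ and assume $1/3\le w\le2/3$. Extend $w$ by a constant beyond 1. Let $H$ be the inverse of $u\mapsto\int_0^uw$, and put $1-G(s)=e^{s-H(s)}$. The censoring hazard rate is $1/w(H)-1\in[1/2,2]$, and $Q=e^{-H}$. At $t=\int_0^1w<1$ we have $\beta_n(t)=\int_0^1f_nw$, which is unbounded. Condition B1 holds, so Remark 1 gives the statement on coverage. □

**5. Proofs of Theorems 1 and 3.** Lemmas 5–7, which are used here, are in Appendix B. We write $Z_n=\sqrt n(A-\hat A_n)$ and abbreviate $Y_n(s)$, $Q(s)$ to $Y_n$, $Q$ inside integrals. The letter $C$ denotes constants that do not depend on $n$ or $s$. The Dvoretzky–Kiefer–Wolfowitz inequality [Massart (1990)] states that
$$\Pr(\|Y_n-nQ\|>K\sqrt n)\le2e^{-2K^2}.\tag{10}$$

LEMMA 2. *If Condition* B1 *holds, or if* (5) *holds for some $a_n$, then for every $\epsilon>0$,*
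$$nA_0\{s\le\tau:P_{s,n}(\xi>\epsilon n^{-1/2})>1/2\}\to0.\tag{11}$$

PROOF. For large $n$, $\xi>\epsilon n^{-1/2}$ implies $x>\epsilon n^{-1/2}/2$. On the set in (11) we therefore have $r_s(n)\ge\epsilon\sqrt n/4-1$. This proves the first case.

Under (5), the largest jump of $Z_n-a_n$ tends to zero in joint probability. Almost surely the $t_i$ avoid the countably many discontinuities of $a_n$, so the jump at $t_i$ is $\sqrt n(J_i-1/Y_n(t_i))$. Hence $\sqrt n\max_iJ_i\to0$ in probability. Let $p_n(s)=P_{s,n}(x>\epsilon n^{-1/2}/2)$. Since $Y_n\le n$, the monotonicity in Lemma 5(i) gives
$$\Pr\big(\max_iJ_i\le\epsilon n^{-1/2}/2\big)\le\mathrm E\prod_{t_i\le\tau}(1-p_n(t_i))=\Big(1-\int p_nQ\,dA_0\Big)^n .$$
Thus $n\int p_n\,dA_0\to0$, which implies (11). □

We next truncate the jumps, assuming (11). Let $k_n=\lfloor\kappa n/4\rfloor$. By a diagonal argument there are $\epsilon_n\to0$, with $\epsilon_n\ge n^{-1/4}$, such that
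$$\mathcal G_n=\{s\le\tau:P_{s,k_n}(\xi>\epsilon_nn^{-1/2})\le1/2\}\quad\text{satisfies}\quad nA_0([0,\tau]\setminus\mathcal G_n)\to0 .$$
Put $\eta_n=2\epsilon_nn^{-1/2}$. By Lemma 5(i),
$$P_{s,y}(\xi>\eta_n)\le e_n:=2\exp(-\kappa n^{1/4}/4)\qquad(s\in\mathcal G_n,\ y\ge\kappa n/2).\tag{12}$$

For $s\in\mathcal G_n$, let $\bar P_{s,y}$ be $P_{s,y}$ conditioned on $\xi\le\eta_n$. For other $s$, let it be the point mass at zero. Denote its mean and variance by $\bar m_s(y)$ and $\bar v_s(y)$, and put $\bar r_s(y)=y\bar m_s(y)-1$. Then $-1\le\bar r_s(y)\le y\eta_n$. For $s\in\mathcal G_n$ and $\kappa n/2\le y\le2n$, we also have $|\bar r_s(y)-r_s(y)|\le2ne_n$.

Since $n\eta_n=o(\sqrt n)$ and $nA_0([0,\tau]\setminus\mathcal G_n)\to0$, it follows that, for measurable $w$ with values in $[\kappa/2,2]$,
$$\int\bar r_s(nw(s))^2\,dA_0-\int\min\{r_s(nw(s))^2,n\}\,dA_0\to0.\tag{13}$$
For the same reasons $\|\bar b_n-b_n\|\to0$, where
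$$\bar b_n(t)=\sqrt n\int_0^t\bar r_s(nQ)\,dA_0+\sqrt n\int_0^t\phi_s(nQ)\,d\Lambda .$$
Define also the data-dependent processes
$$\hat b_n(t)=\sqrt n\int_0^t\bar r_s(Y_n)\,d\hat A_n+\sqrt n\int_0^t\phi_s(nQ)\,d\Lambda,\qquad U_n(t)=n\int_0^t\bar v_s(Y_n)\,dN_n .$$

LEMMA 3. *Assume* (11). *Then* (5) *holds if and only if $\|\hat b_n-a_n\|+\|U_n-U_0\|\to0$ in probability.*

PROOF. With probability tending to one, $Y_n(\tau)\ge\kappa n/2$ and every $t_i$ lies in $\mathcal G_n$. We work on this event. By dominated convergence,
$$d_n:=\iint n\xi e^{-\kappa n\xi/2}\,\gamma_s(dx)\,d\Lambda(s)\to0 .$$
The posterior variance of $A_c(\tau)$ is $\iint x(1-x)^{Y_n}\gamma_s(dx)\,d\Lambda\le d_n/n$. Since $\phi_s'(y)=-\int\xi e^{-y\xi}\gamma_s(dx)$, we also have
$$\sqrt n\int|\phi_s(Y_n)-\phi_s(nQ)|\,d\Lambda\le d_nn^{-1/2}\|Y_n-nQ\|.$$
By Doob's inequality and (10), $\sqrt n\|A_c-\int_0^\cdot\phi_s(nQ)\,d\Lambda\|\to0$ in probability.

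By (12), the $J_i$ can be coupled with independent $\bar J_i\sim\bar P_{t_i,Y_n(t_i)}$ so that all of them agree except with probability at most $ne_n$. Therefore, uniformly in $t$,
$$Z_n(t)=\sqrt n\sum_{t_i\le t}\{\bar J_i-\mathrm E(\bar J_i\mid D_n)\}+\hat b_n(t)+o_P(1).$$
The first term has conditional variance $U_n(t)$, and its summands are bounded by $\sqrt n\eta_n\to0$. Apply Lemma 7(ii) along subsequences on which the errors and the assumed convergence are almost sure. □

Put
$$\rho_n(s)=\bar r_s(nQ(s)),\qquad\sigma_n(s)=(nQ(s))^2\,\bar v_s(nQ(s)),$$
$$\Sigma_n=\int\rho_n^2\,dA_0,\qquad\Theta_n=\int(|\rho_n|+|\sigma_n-1|)\,dA_0 .$$
For fixed $K$, let $E_n$ be the event $\{\|Y_n-nQ\|\le K\sqrt n\}$. In the next lemma the constants and the $o(1)$ terms are nonrandom and may depend on $K$.

LEMMA 4. *Assume* (11).

(i) *There are a square integrable martingale $L_n$ and a continuous adapted process $R_n$, both starting at zero, such that $\hat b_n=\bar b_n+L_n+R_n$ on $E_n$. The jumps of $L_n$ are uniformly $o(1)$, and the total variation of $R_n$ is at most $C\Theta_n+o(1)$. Moreover,*
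$$\langle L_n\rangle(\tau)\le C\Sigma_n+o(1)(1+\Theta_n)\quad\text{always},$$
$$\langle L_n\rangle(\tau)\ge\tfrac12\Sigma_n-o(1)(1+\Theta_n)\quad\text{on }E_n .$$

(ii) *If $U_n(\tau)$ is bounded in probability, then $\int\sigma_n\,dA_0$ is bounded. If $\Theta_n\to0$, then $\|U_n-U_0\|\to0$ in probability.*

PROOF. Write $y_s=nQ(s)$. Since $\sqrt n\eta_n\to0$, Lemma 5(iii) shows that, uniformly in $s$ and in $|y-y_s|\le K\sqrt n$,
$$\bar v_s(y)=(1+o(1))\bar v_s(y_s),\qquad-\bar m_s'(y)=(1+o(1))\bar v_s(y_s).\tag{14}$$
Now $\bar r_s(y)-\rho_n(s)=(y-y_s)\bar m_s(y_s)+y\{\bar m_s(y)-\bar m_s(y_s)\}$. Hence
$$\bar r_s(y)-\rho_n(s)=\frac{y-y_s}{y_s}\big\{1+\rho_n(s)-(1+o(1))\sigma_n(s)\big\}.\tag{15}$$

(i) The process $M_n=N_n-\int_0^\cdot Y_n\,dA_0$ is a martingale with $d\langle M_n\rangle=Y_n\,dA_0$. The indicator $\chi(s)=I(|Y_n(s)-y_s|\le K\sqrt n)$ is predictable. Set
$$L_n=\sqrt n\int_0^\cdot\chi\,\frac{\bar r_s(Y_n)}{Y_n}\,dM_n,\qquad R_n=\sqrt n\int_0^\cdot\chi\,\{\bar r_s(Y_n)-\rho_n\}\,dA_0 .$$
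The decomposition of $\hat b_n$ on $E_n$ is immediate. For large $n$ we have $1\le n/Y_n\le2/\kappa$ where $\chi=1$. So the jumps of $L_n$ are at most $\sqrt n\eta_n+2/(\kappa\sqrt n)$.

The bound on the variation of $R_n$ follows from (15). Since $|\bar r_s(Y_n)-\rho_n|\le1+n\eta_n=o(\sqrt n)$, that bound also gives
$$\int\chi\,\{\bar r_s(Y_n)-\rho_n\}^2\,dA_0\le o(1)(1+\Theta_n).$$
Both estimates for $\langle L_n\rangle(\tau)=\int\chi\,(n/Y_n)\,\bar r_s(Y_n)^2\,dA_0$ follow.

(ii) By (14), $U_n=(1+o(1))\tilde U_n$ on $E_n$, where $\tilde U_n(t)=n\int_0^t\bar v_s(y_s)\,dN_n$. This is a sum of $n$ i.i.d. terms with values in $[0,n\eta_n^2]$. Therefore
$$\mathrm E\tilde U_n(t)=\int_0^t\frac{\sigma_n}{Q}\,dA_0,\qquad\mathrm{Var}\,\tilde U_n(t)\le n\eta_n^2\,\mathrm E\tilde U_n(t).$$
Both claims follow from Chebyshev's inequality and (10). The convergence is uniform because $U_n$ is monotone and $U_0$ is continuous. □

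PROOF OF THEOREM 1 (Sufficiency). Assume Condition B1, so that (11) holds. Fix $h\in(0,1]$. By Lemma 6 and (13), the functions $\bar r_s(nQ/2)$, $\rho_n$ and $\bar r_s((1+h)nQ)$ tend to zero in $L^2(A_0)$.

For $s\in\mathcal G_n$, apply Lemma 5(ii) to the restriction of $\gamma_s$ to $\{\xi\le\eta_n\}$, with $y=nQ(s)$. The quantity $\mu$ in that lemma is $\mu_n(s)=3+2\bar r_s(nQ/2)$, which tends to 3 in $L^2(A_0)$. We obtain $\sigma_n\le C\mu_n^2$ and
$$|\sigma_n-1|\le h^{-1}\{|\rho_n|+|\bar r_s((1+h)nQ)|\}+C(h+n^{-1})\mu_n^3 .$$
Since $h$ is arbitrary, $\sigma_n\to1$ in $A_0$-measure. The first bound makes $(\sigma_n)$ uniformly integrable. Thus $\Theta_n\to0$ and $\Sigma_n\to0$.

Lemma 4, Doob's inequality and (10) now give $\|\hat b_n-b_n\|+\|U_n-U_0\|\to0$ in probability. By Lemma 3, (5) holds if and only if $\|a_n-b_n\|\to0$. □

PROOF OF THEOREM 1 (Necessity). Assume (5). By Lemmas 2 and 3, (11) holds and $\|\hat b_n-a_n\|+\|U_n-U_0\|\to0$ in probability. By Lemma 4(ii) and the Cauchy–Schwarz inequality,
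$$\Theta_n\le C(1+\sqrt{\Sigma_n}).\tag{16}$$

Take $K=2$. Draw a second, independent sample, and mark the corresponding objects with a prime. In the joint filtration, consider
$$V_n=(L_n-L_n')+(R_n-R_n').$$
On $E_n\cap E_n'$ we have $V_n=(\hat b_n-a_n)-(\hat b_n'-a_n)$. Fix $\epsilon\in(0,1)$. By (10), the event $E_n\cap E_n'\cap\{\|V_n\|\le\epsilon\}$ has probability at least $1/2$ for large $n$.

Let $\tau^*=\inf\{t:|V_n(t)|>\epsilon\}\wedge\tau$. The martingales $L_n$ and $L_n'$ have no common jumps, so integration by parts gives
$$[L_n](\tau^*)+[L_n'](\tau^*)=V_n(\tau^*)^2-2\int_0^{\tau^*}V_n(s-)\,dV_n(s).$$
Here $|V_n(s-)|\le\epsilon$ and $|V_n(\tau^*)|\le\epsilon+o(1)$. The martingale part of the integral has mean zero. The remaining part is at most $\epsilon$ times the total variation of $R_n-R_n'$. Taking expectations and using Lemma 4(i), we get
$$\mathrm E\langle L_n\rangle(\tau^*)\le(\epsilon+o(1))^2+C\epsilon(1+\Theta_n).$$

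On the event above, $\tau^*=\tau$ and the lower bound of Lemma 4(i) applies. Together with (16), this yields
$$\Sigma_n\le C\epsilon(1+\sqrt{\Sigma_n})$$
for all large $n$, with $C$ independent of $\epsilon$. Hence $\Sigma_n\to0$. By (13) with $w=Q$ and Lemma 6, Condition B1 holds. □

PROOF OF THEOREM 3. (i) For large integers $j$ and all $s$,
$$\phi_s(j)/\phi_s(j-1)=1-m_s(j)\le1-3/(4j).$$
This gives $\sup_s\phi_s(y)=O(y^{-3/4})$. With probability 1, $\|Y_n/n-Q\|\to0$, and so $\mathrm E(A_c(\tau)\mid D_n)=O(n^{-3/4})$. As $A_c$ is nondecreasing, it is negligible.

Let $v_s(y)$ be the variance of $P_{s,y}$. By Lemma 5(ii), $y^2v_s(y)\to1$ and $\int x^4\,dP_{s,y}=O(y^{-4})$, uniformly in $s$. Therefore $n^2\sum_i\mathrm E(J_i^4\mid D_n)\to0$. By the strong law of large numbers and monotonicity, with probability 1,
$$n\int_0^tv_s(Y_n)\,dN_n=(1+o(1))\int_0^t\frac{n^2}{Y_n^2}\,\frac{dN_n}n\to U_0(t)$$
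uniformly in $t$. Lemma 7(i) completes the proof.

(ii) The centering term in (i) is $o(n^{-1/2})\hat A_n(\tau)$ with probability 1. □

## APPENDIX A

**Proof of Lemma 1.** (i) By Lemma 5(ii), $m'(y)=O(y^{-2})$ and $m''(y)=O(y^{-3})$. So, with $y=e^z$, the derivatives $\rho'=ym+y^2m'$ and $\rho''=ym+3y^2m'+y^3m''$ are bounded. Since $0\le\xi-x\le\xi^2/2$,
$$-\frac d{dy}\log\phi(y-1)=\int\xi\,dP_y=m(y)+O(y^{-2}),$$
which is (7).

(ii) Under Condition H, $\phi(y)\sim c/y$. As $\phi$ is convex, comparing $\phi'(y)$ with difference quotients between $y$ and $(1\pm\epsilon)y$ gives $-\phi'(y)\sim c/y^2$. Hence
$$m(y)=\{\phi(y-1)-\phi(y)\}/\phi(y-1)\sim1/y,$$
that is, $r(y)\to0$.

Whenever $r(y)\to0$, (7) gives
$$\log\psi(e^z)-\log\psi(e^{z-h})=-\int_{z-h}^z\rho+O(e^{-z})$$
uniformly in $h\in[0,1]$. So Condition H implies (8). Conversely, under (8), summing over consecutive unit intervals shows that $\log\psi(e^z)$ has a finite limit, with remainder $o(e^{-z/2})$.

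(iii) Taylor's formula gives $\int_{z-h}^z\rho=h\rho(z)-h^2\rho'(z)/2+O(h^3)$. For $h=e^{-z/6}$ and for $h=2e^{-z/6}$, the left side is $O(h^3)$ by (8). Solving the two equations gives $\rho(z)=O(e^{-z/3})$ and $\rho'(z)=O(e^{-z/6})$. □

## APPENDIX B

**Auxiliary lemmas.**

LEMMA 5. *Let $\gamma$ be a nonzero finite measure on $(0,1)$, and let $P_y\propto e^{-(y-1)\xi}\gamma$. Denote the mean and variance of $x$ under $P_y$ by $m(y)$ and $v(y)$, and put $r(y)=ym(y)-1$.*

(i) *$P_y$ is stochastically decreasing in $y$. If $P_z(\xi\le a)\ge1/2$, then $P_y(\xi>a+u)\le2e^{-(y-z)u}$ for $y\ge z$ and $u\ge0$.*

(ii) *Let $y\ge2$ and $m(y/2)\le1/4$, and put $\mu=1+ym(y/2)$. There is a universal constant $C$ such that, for $y'\ge y$ and $1\le k\le4$,*
$$\int\xi^k\,dP_{y'}\le C(\mu/y)^k,\qquad|m'(y')|\le C(\mu/y)^2,\qquad|m''(y')|\le C(\mu/y)^3 .$$
*Moreover, for $0<h\le1$,*
$$|y^2v(y)-1|\le h^{-1}\{|r(y)|+|r(y+hy)|\}+C(h+1/y)\mu^3 .$$

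(iii) *If $\xi\le\eta$ almost everywhere with respect to $\gamma$, then $v(y)\le-m'(y)\le e^\eta v(y)$ and $v(y')\le e^{\eta|y'-y|}v(y)$.*

PROOF. (i) The density $dP_y/dP_z$ is proportional to $e^{-(y-z)\xi}$, which is nonincreasing in $x$. Its normalizing constant is at least $e^{-(y-z)a}/2$. Both claims follow.

(ii) We have $\xi\le2x$ for $x\le1/2$. By Markov's inequality, (i) applies with $z=y/2$ and $a=4m(y/2)$. This gives the moment bounds. The bounds on the derivatives follow from
$$m'=-\mathrm{Cov}(x,\xi),\qquad m''=\mathrm E\{(x-m)(\xi-\mathrm E\xi)^2\}.$$
Also, $|m'+v|=|\mathrm{Cov}(x,\xi-x)|\le\mathrm E\xi^3$. Finally, Taylor's formula on $[y,y+hy]$ gives
$$y^2m'(y)=-\frac1{1+h}+\frac1h\Big\{\frac{r(y+hy)}{1+h}-r(y)\Big\}+O(h\mu^3).$$
The last two estimates combine to give the final inequality.

(iii) For an independent copy $(\tilde x,\tilde\xi)$, we have $-m'=\frac12\mathrm E(x-\tilde x)(\xi-\tilde\xi)$. Since $1\le d\xi/dx\le e^\eta$, the first claim follows. For the second, use $dP_{y'}/dP_y\le e^{\eta|y'-y|}$ and $v(y')\le\int(x-m(y))^2\,dP_{y'}$. □

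LEMMA 6. *Let $w$ be a measurable function on $[0,\tau]$, bounded away from zero and infinity. Condition* B1 *is equivalent to*
$$I_n(w):=\int\min\{r_s(nw(s))^2,n\}\,dA_0(s)\to0 .$$

PROOF. Suppose $I_n(w)\to0$, and let $\tilde w$ be another such function. For $0<\epsilon<1/2$, split $[0,\tau]$ into finitely many sets, on each of which $c\le\tilde w/w\le(1+\epsilon)c$ for some constant $c$. On such a set put $n_1=\lfloor cn\rfloor$ and $n_2=\lceil(1+\epsilon)cn\rceil$. Since $m_s$ is nonincreasing,
$$\frac{n_1}{n_2}\{1+r_s(n_2w)\}\le1+r_s(n\tilde w)\le\frac{n_2}{n_1}\{1+r_s(n_1w)\}.$$
For large $n$, this gives $|r_s(n\tilde w)|\le2\epsilon+2|r_s(n_1w)|+2|r_s(n_2w)|$. Hence $\limsup I_n(\tilde w)\le12\epsilon^2A_0(\tau)$, and so $I_n(\tilde w)\to0$. Condition B1 is the case of the constant function 1. □

LEMMA 7. *Let $\Xi_n(t)=\sum_{t_{ni}\le t}\zeta_{ni}$ be a finite sum of independent centered variables attached to nonrandom times, and let $u_n(t)=\mathrm{Var}\,\Xi_n(t)$.*

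(i) *If $\sum_i\mathrm E\zeta_{ni}^4\to0$ and $\|u_n-U_0\|\to0$, then $\Xi_n\xrightarrow{d}W(U_0)$.*

(ii) *Suppose $|\zeta_{ni}|\le c_n$ for constants $c_n\to0$, and let $a_n\in D[0,\tau]$ be nonrandom. Then $\Xi_n+a_n\xrightarrow{d}W(U_0)$ if and only if $\|u_n-U_0\|+\|a_n\|\to0$.*

PROOF. Part (i) is the functional central limit theorem under Lyapounov's condition [Jacod and Shiryaev (1987), Theorem VIII.3.33]. It gives sufficiency in (ii).

For necessity, fix $t$. If $u_n(t)\to\infty$ along a subsequence, then $\Xi_n(t)/\sqrt{u_n(t)}$ is asymptotically normal, and no sequence of translates of $\Xi_n(t)$ is tight. If $u_n(t)\to u<\infty$ along a subsequence, then $\Xi_n(t)\xrightarrow{d}N(0,u)$, which forces $u=U_0(t)$. So $u_n\to U_0$ pointwise, and uniformly by monotonicity.

By (i), $\Xi_n\xrightarrow{d}W(U_0)$. If $s_n\to s$ along any subsequence, then both $\Xi_n(s_n)$ and $\Xi_n(s_n)+a_n(s_n)$ converge in law to $N(0,U_0(s))$. Hence $a_n(s_n)\to0$, which proves $\|a_n\|\to0$. □
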